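\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\frac{1}{2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary Proof of Smoothness for Area of fBm]{An Elementary Proof of Smoothness of Density for Fractional Brownian Motion and its Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Driscoll's theorem that a planar fractional Brownian motion and its L\'evy area have a smooth joint density. The characteristic function is bounded directly by a finite-dimensional Gaussian integral, without Malliavin calculus, Young integration or rough path estimates. The proof covers every Hurst parameter $H>\frac14$.
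\end{abstract}
\maketitle

\section{Introduction}

Let $B=(X,Z)$ be a pair of independent fractional Brownian motions on $[0,T]$ with a common Hurst parameter $\frac14<H<1$, and write $\pi_m$ for linear interpolation along the $m$-th dyadic partition (see Section~\ref{s.dyadic}). The polygonal path $\pi_mB$ sweeps out the area
\begin{equation}\label{e.am}
(A_m)_t:=\half\left[\int_0^t\pi_mX\;d(\pi_mZ)-\int_0^t\pi_mZ\;d(\pi_mX)\right].
\end{equation}
By Theorem 2 of \cite{coutin_qian}, $(A_m)_t$ converges almost surely as $m\to\infty$, and the L\'evy area $A_t$ is defined to be the limit. We use nothing about $A_t$ beyond this definition.

We shall prove the following.

\begin{theorem}\label{mainresult}
For every $t\in(0,T]$, the random vector $Y_t:=(B_t,A_t)$ has a $C^\infty$ density with respect to Lebesgue measure on $\reals^3$.
\end{theorem}

For $\frac13<H<\half$ this is the main theorem of Driscoll \cite{driscoll}; see also \cite{driscoll2}. (The time $t=0$ is necessarily excluded, as $Y_0=0$.) Driscoll verifies Malliavin's criterion for smoothness. To do so he bounds the two-dimensional variation of the covariance, moves the Gaussian measure to a $p$-variation space, and constructs the derivative of $A_t$ from Young integrals in one and two variables. He then obtains negative moments of the Malliavin determinant from a result of Melcher \cite{melcher} on quadratic forms of infinite rank.

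Much more general equations have since been treated. Hu and Tindel \cite{hu_tindel} consider a class of nilpotent vector fields, and theorems of H\"ormander type are proven in \cite{hairer_pillai} for $H>\frac13$ and in \cite{chlt} for $H>\frac14$. Baudoin, Feng and Ouyang \cite{bfo} obtain a smooth density for the whole truncated signature when $H>\frac14$, so the statement of Theorem~\ref{mainresult} is known in the full range given here. These proofs rest on Malliavin calculus, rough path estimates and a version of Norris's lemma.

We work instead with the characteristic function
\[
\varphi(\xi,\lambda):=\E\left[e^{i(\xi\cdot B_t+\lambda A_t)}\right],\qquad(\xi\in\reals^2,\ \lambda\in\reals)
\]
and show that for each integer $N\geq1$ there is a constant $c=c(N,H,t)>0$ such that
\begin{equation}\label{e.decay}
0\leq\varphi(\xi,\lambda)\leq\left(1+c|\xi|^2+c\lambda^2\right)^{-N/2}.
\end{equation}
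Theorem~\ref{mainresult} then follows by Fourier inversion. There are two steps.
\begin{enumerate}
\item[1.] Given $X$, the approximate area is Gaussian. We bound the relevant conditional variance from below by the covariances with $N$ values of $Z$. This bounds $\varphi$ in terms of a Gaussian vector $V$ in $\reals^N$ (Proposition~\ref{p.bound}).
\item[2.] The vector $V$ is non-degenerate (Proposition~\ref{p.nondeg}), and an explicit Gaussian integral gives \eqref{e.decay}.
\end{enumerate}

Several of the ideas are borrowed. Rotating and then conditioning so as to make the area Gaussian is classical for Brownian motion; see \cite{levy}, \cite{yor} and \cite{dem}. The same passage from a Fourier transform to a Laplace transform is used for general quadratic forms in \cite{hmp}. That each non-degenerate Gaussian direction contributes a power of decay is the principle behind Melcher's result. The entries of $V$ are point values of the gradient computed in \cite{driscoll}, and Proposition~\ref{p.nondeg} is a finite-dimensional counterpart of the lemma there on the nullspace of the Malliavin determinant. The simplification comes from Step 1: since only a lower bound on a variance is wanted, the gradient need never be constructed. Finitely many of its values suffice, and these are ordinary Riemann--Stieltjes integrals.

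\section{Background}

The time $t\in(0,T]$ is fixed from now on. The three lemmas of this section are standard, and we include their proofs.

\subsection{Fractional Brownian Motion}

Each of $X$ and $Z$ is a continuous centered Gaussian process, starting at zero, whose covariance is
\[
R(s,u):=\half\left(s^{2H}+u^{2H}-|s-u|^{2H}\right).
\]
For fixed $s$, the function $R(s,\cdot)$ is continuous and vanishes at $0$. It has bounded variation on $[0,T]$, being a sum of piecewise monotone functions.

\begin{lemma}\label{l.pos}
If $\mu$ is a finite signed measure on $(0,T]$ and $\int X\,d\mu=0$ almost surely, then $\mu=0$.
\end{lemma}

\begin{proof}
By scaling, $|u|^{2H}=2\kappa\int_\reals(1-\cos ux)|x|^{-1-2H}dx$ for a constant $\kappa>0$. Applying this to the three terms of $R$ gives the spectral representation of \cite{kolmogorov},
\[
R(s,u)=\kappa\int_\reals\operatorname{Re}\left[(e^{isx}-1)(e^{-iux}-1)\right]\frac{dx}{|x|^{1+2H}}.
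\]
The bracket is at most $\min(4,T^2x^2)$ in modulus, so Fubini's theorem yields
\[
0=\E\left[\Big(\int X\,d\mu\Big)^2\right]=\kappa\int_\reals\left|\int(e^{isx}-1)\,\mu(ds)\right|^2\frac{dx}{|x|^{1+2H}}.
\]
The inner integral is continuous in $x$, and therefore vanishes identically. It is the Fourier transform of $\mu-\mu((0,T])\delta_0$. This measure is thus zero, and so is its restriction $\mu$ to $(0,T]$.
\end{proof}

\subsection{Dyadic Approximation}\label{s.dyadic}

For a continuous function $f$ on $[0,T]$, let $\pi_mf$ agree with $f$ at the points $k2^{-m}T$, $0\leq k\leq2^m$, and be linear between them. Then $\pi_mf\to f$ uniformly. If $g$ is continuous and of bounded variation, we put
\[
S(f,g):=\int_0^tf\,dg-\half f(t)g(t).
\]
An integration by parts in \eqref{e.am} shows that
\begin{equation}\label{e.parts}
(A_m)_t=S(\pi_mX,\pi_mZ).
\end{equation}

\begin{lemma}\label{l.conv}
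For $f$ and $g$ as above, $S(\pi_mf,\pi_mg)\to S(f,g)$.
\end{lemma}

\begin{proof}
Only the integral needs attention. The total variation of $\pi_mg$ on $[0,T]$ is at most that of $g$, which we call $K$. For any step function $\psi$, the difference between $\int_0^t\pi_mf\,d(\pi_mg)$ and $\int_0^tf\,dg$ is therefore bounded by
\[
K\|\pi_mf-\psi\|_\infty+K\|f-\psi\|_\infty+\left|\int_0^t\psi\;d(\pi_mg-g)\right|.
\]
The last integral is a fixed linear combination of values of $\pi_mg-g$. Hence the bound tends to $2K\|f-\psi\|_\infty$, which can be made arbitrarily small.
\end{proof}

\subsection{A Gaussian Integral}

\begin{lemma}\label{l.gauss}
If $G$ is a standard Gaussian vector in $\reals^N$, then for all $a\in\reals^N$ and $b\in\reals$,
\[
\E\left[e^{-\half|a+bG|^2}\right]\leq\left(1+b^2+\frac{|a|^2}{N}\right)^{-N/2}.
\]
\end{lemma}

\begin{proof}
Set $L:=1+b^2$. Completing the square shows that the left side equals
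\[
L^{-N/2}e^{-|a|^2/(2L)}=\left(Le^{|a|^2/(NL)}\right)^{-N/2}.
\]
Now use $e^x\geq1+x$.
\end{proof}

\section{Proof of Theorem \ref{mainresult}}

Fix $N\geq1$. For $1\leq j\leq N$, let $s_j:=jt/N$ and $h_j:=R(s_j,\cdot)$, and define $v$ and $V$ in $\reals^N$ by
\[
v_j:=h_j(t),\qquad V_j:=S(X,h_j).
\]
The vector $v$ is deterministic, and is non-zero because $v_N=t^{2H}$. The vector $V$ is centered Gaussian, as a limit of Riemann--Stieltjes sums which are linear in $X$.

\subsection{A Bound on the Characteristic Function of $Y_t$.}

\begin{proposition}\label{p.bound}
Let $\xi\in\reals^2$, $\lambda\in\reals$ and $\rho:=|\xi|$. Then
\[
0\leq\varphi(\xi,\lambda)\leq\E\left[\exp\left(-\frac{|\rho v+\lambda V|^2}{2Nt^{2H}}\right)\right].
\]
\end{proposition}

\begin{proof}
A rotation of the plane preserves the law of $B$, commutes with $\pi_m$, and leaves the areas \eqref{e.am} unchanged. We may therefore assume that $\xi=(0,\rho)$. Define
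\[
\ell_m(g):=\rho\,g(t)+\lambda S(\pi_mX,\pi_mg).
\]
By \eqref{e.parts} and bounded convergence, $\E[e^{i\ell_m(Z)}]\to\varphi(\xi,\lambda)$.

Now $\ell_m(g)$ is a linear combination of finitely many values of $g$, with coefficients depending only on $X$. Since $Z$ is independent of $X$, the conditional law of $\ell_m(Z)$ given $X$ is centered Gaussian, with some variance $\sigma_m^2$, and
\[
\E\left[\ell_m(Z)Z(s_j)\mid X\right]=\ell_m(h_j).
\]
The Cauchy--Schwarz inequality gives $\ell_m(h_j)^2\leq\sigma_m^2s_j^{2H}\leq\sigma_m^2t^{2H}$. Averaging over $j$, we obtain
\[
0\leq\E\left[e^{i\ell_m(Z)}\right]=\E\left[e^{-\sigma_m^2/2}\right]\leq\E\Bigg[\exp\Bigg(-\frac{1}{2Nt^{2H}}\sum_{j=1}^N\ell_m(h_j)^2\Bigg)\Bigg].
\]
By Lemma~\ref{l.conv}, $\ell_m(h_j)\to\rho v_j+\lambda V_j$ for every path of $X$. The claim follows by bounded convergence.
\end{proof}

\subsection{Non-degeneracy of $V$ and Decay of $\varphi$.}

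\begin{proposition}\label{p.nondeg}
The covariance matrix of $V$ is invertible.
\end{proposition}

\begin{proof}
Suppose that $a\in\reals^N$ and $a\cdot V=0$ almost surely. With $h:=\sum_ja_jh_j$, this reads
\[
\int_0^tX\,dh-\half h(t)X(t)=0\quad\text{a.s.}
\]
By Lemma~\ref{l.pos}, $dh=\half h(t)\delta_t$ as measures on $(0,t]$. But $h$ is continuous, so $dh$ has no atoms and both sides are zero. Since $h(0)=0$, the function $h$ vanishes on $[0,t]$. Consequently
\[
\E\Bigg[\Big(\sum_{j=1}^Na_jX(s_j)\Big)^2\Bigg]=\sum_{j=1}^Na_jh(s_j)=0,
\]
and Lemma~\ref{l.pos}, applied to $\sum_ja_j\delta_{s_j}$, gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainresult}]
By Proposition~\ref{p.nondeg}, we may write $V=MG$, where $M$ is an invertible matrix and $G$ is a standard Gaussian vector. Put $w:=M^{-1}v\neq0$, and choose $\epsilon>0$ so that $|Mx|^2\geq Nt^{2H}\epsilon^2|x|^2$ for all $x\in\reals^N$. Since $\rho v+\lambda V=M(\rho w+\lambda G)$, Proposition~\ref{p.bound} and Lemma~\ref{l.gauss} give
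\[
0\leq\varphi(\xi,\lambda)\leq\E\left[e^{-\half|\epsilon\rho w+\epsilon\lambda G|^2}\right]\leq\left(1+\epsilon^2\lambda^2+\frac{\epsilon^2|w|^2}{N}|\xi|^2\right)^{-N/2}.
\]
This proves \eqref{e.decay}. As $N$ is arbitrary, the product of $\varphi$ with any polynomial is integrable over $\reals^3$. By Fourier inversion, $Y_t$ has the density
\[
y\longmapsto\frac{1}{(2\pi)^3}\int_{\reals^3}e^{-i\zeta\cdot y}\varphi(\zeta)\,d\zeta,
\]
which may be differentiated under the integral sign any number of times.
\end{proof}

\section{Appendix}

The estimate \eqref{e.decay} also settles the case of higher dimensions. The reduction to the plane is the factorization used by Dela Cruz and Oberhauser \cite{delacruz_oberhauser} to compute the characteristic function of the matrix of Brownian areas.

\begin{corollary}
Let $B$ be a $d$-dimensional fractional Brownian motion with $d\geq2$ and $\frac14<H<1$, and let $A^{kl}$ be the L\'evy area of $(B^k,B^l)$. Then $\big(B_t,(A^{kl}_t)_{k<l}\big)$ has a $C^\infty$ density for each $t\in(0,T]$.
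\end{corollary}

\begin{proof}
For $\xi\in\reals^d$ and a skew-symmetric matrix $\Lambda$, let
\[
\Phi(\xi,\Lambda):=\E\Big[\exp\Big(i\xi\cdot B_t+i\sum_{k<l}\Lambda_{kl}A^{kl}_t\Big)\Big],\qquad r^2:=|\xi|^2+\sum_{k<l}\Lambda_{kl}^2.
\]
If $O$ is orthogonal, then $OB$ has the law of $B$, and its matrix of areas is $OA_tO^{tr}$. Replacing $(\xi,\Lambda)$ by $(O\xi,O\Lambda O^{tr})$ thus changes neither $\Phi$ nor $r$. So we may assume that $\Lambda$ is block diagonal, with $2\times2$ blocks and, if $d$ is odd, a final zero. By independence of the coordinates, $\Phi=\prod_k\varphi(\zeta_k)$ for points $\zeta_k\in\reals^3$ with $\sum_k|\zeta_k|^2=r^2$; when $d$ is odd the last point is $(\xi_d,0,0)$. Now \eqref{e.decay} gives
\[
0\leq\Phi\leq\prod_k\left(1+c|\zeta_k|^2\right)^{-N/2}\leq\left(1+cr^2\right)^{-N/2},
\]
and Fourier inversion applies as before.
\end{proof}

\end{document}
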